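# A sharp law for the effectively linear regime of binary collisionally-inhomogeneous Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cigar-shaped binary condensate with periodically modulated radial confinement and repulsive interactions of Gaussian radial profile, with width $b$ and peak value $g$. Simulations have indicated that this system becomes effectively linear as $b\to0$ at fixed $g$. We prove this for the full three-dimensional Gross–Pitaevskii equations and show that it remains true when $g$ grows as fast as $e^{1/b}$. The distance from linearity is measured by $\eta=\min\{gb^2,1/\ln(1/b)\}$. Chemical potentials are shifted by an amount of order $\eta$, and the segregated state ceases to exist at a nonzero width. Density waves need a time at least of order $\ln(1/b)$ to emerge under any drive, resonant or not, and at least of order $1/\eta$ under an off-resonant drive. Neither bound can be improved in general. The spatial periods selected by the Bogoliubov spectrum tend to their free-particle values, uniformly in $g$.

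## 1. Introduction

Periodic forcing is one of the simplest routes to pattern formation, in classical and quantum fluids alike [1]. In Bose–Einstein condensates, Faraday waves were predicted in [2] and observed in [3], and a recent account of the subject is given in [4]. Their theory rests mainly on simulations of the Gross–Pitaevskii equation (GPE), on variational trial functions and on linear stability analysis.

A scattering length that varies in space [5] gives additional control over these waves. Balaž *et al* [6] studied one component with a Gaussian radial interaction profile, numerically and variationally. Sudharsan *et al* [7] treated the binary case numerically. They found that, as the profile narrows, the symbiotic and segregated configurations turn into overlapping clouds, density waves appear later, and their spatial period decreases. Both works attribute the approach to linearity to the vanishing of the integrated coupling $2\pi gb^2$. This argument gives no estimate for the dynamics. It also does not apply to a true delta-function limit, in which $gb^2$ is held fixed.

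Rigorous results on shrinking nonlinearities concern other geometries. Nonlinear limits arise at a point on a line [8, 9], on a curve in the plane [10], and at a point in space for a specially tuned nonlocal model [8]. The 2023 review [11] records no derivation in two dimensions, which is the transverse geometry relevant here. For the *linear* equation, it is classical that obstacles of vanishing capacity become invisible [12].

In this paper we prove the linear limit inferred in [7], determine its sharp rate, and extend it to couplings far beyond the reach of perturbation theory. The main step is a nonlinear capacity estimate: the force exerted by a repulsive core on the wave function is, on average, at most of order $1/\ln(1/b)$, however strong the core is. Section 2 introduces the model and our tools, section 3 treats the stationary configurations, section 4 the dynamics, and section 5 contains the conclusions. Two technical proofs are given in the appendix.

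## 2. Mean-field theory and analytical approach

We set $\hbar=m=\Omega_{\rho0}=1$ and $\lambda=\Omega_z/\Omega_{\rho0}\in(0,1]$. As in [7], all wave functions are cylindrically symmetric. The coupled GPEs for $u=(u_1,u_2)$ are

$$i\partial_tu_j=H(t)u_j+U_ju_j,\qquad U_j=W(\rho)\sum_kg_{jk}|u_k|^2,\qquad W=e^{-\rho^2/2b^2},\tag{1}$$

$$H(t)=-\tfrac12\Delta_\perp+\tfrac12\Omega^2(t)\rho^2+h_z,\qquad h_z=\tfrac12(-\partial_z^2+\lambda^2z^2).$$

Here $\Omega(t)=1+\epsilon\sin\omega t$ with $0\le\epsilon<1$, and $g_{jk}=g_{kj}=4\pi Na_{jk}(0)>0$. The norm $\|\cdot\|$ is that of $L^2(\mathbb R^3)$, and $\|u_j\|^2=p_j=N_j/N$.

Let $g$ and $g_-$ be the largest and smallest of the $g_{jk}$. We assume

$$g\le e^{1/b},\qquad g_{12}\le3\sqrt{g_{11}g_{22}},\tag{2}$$

and define

$$L=\ln(1/b),\qquad w=gb^2,\qquad\eta=\min\{w,1/L\}.$$

Positive constants $c,C$, and the meaning of "small $b$", depend only on $\lambda,\epsilon,\omega,p_j$ and $g/g_-$. **They do not depend on the size of $g$.**

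The first condition in (2) serves only to control the Gaussian tail. It gives

$$gW(\rho/2)\le b\qquad\text{for }\rho\ge R:=4\sqrt b.\tag{3}$$

The second condition makes $P(u)=\sum_{jk}g_{jk}|u_j|^2|u_k|^2$ convex on $\mathbb R^2$. Indeed, after rescaling, $P=u_1^4+u_2^4+2\gamma u_1^2u_2^2$ with $\gamma\le3$. Its Hessian has non-negative diagonal and determinant at least $48(3-\gamma)(1+\gamma)u_1^2u_2^2$. The immiscible $^{87}$Rb mixture of [7] has $\gamma\approx1.007$.

Finite-energy solutions are global, and smooth, rapidly decaying data keep these properties. This is the standard theory of the defocusing cubic equation in a time-dependent harmonic trap [13], whose proofs are unaffected by the smooth bounded coefficients in (1). The energy $\mathcal E=\langle u,H(t)u\rangle+\frac12\int WP$ satisfies

$$\dot{\mathcal E}=\Omega\dot\Omega\int\rho^2|u|^2\le C\mathcal E.\tag{4}$$

We denote by $S(t)$ the propagator of the linear equation $i\partial_tu=H(t)u$.

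Let $h=\frac12(-\Delta_\perp+\rho^2)$. Its normalised radial eigenfunctions are $\phi_m$, and those of $h_z$ are $\chi_n$. The operator $H_0=h+h_z$ has ground state $\Phi=\phi_0\chi_0$, ground energy $E_0=1+\lambda/2$ and spectral gap $\lambda$.

We remove the drive by the usual scaling transformation [14]. Let $\ddot\sigma+\Omega^2\sigma=\sigma^{-3}$ with $\sigma(t_0)=1$ and $\dot\sigma(t_0)=0$, and put

$$u(\rho,z,t)=\sigma^{-1}e^{i\dot\sigma\rho^2/2\sigma}\,v(\rho/\sigma,z,\tau),\qquad\tau=\int_{t_0}^t\sigma^{-2}dt'.$$

This map is unitary and turns (1) into

$$(iD-h)v=F,\qquad D=\partial_\tau+i\sigma^2h_z,\qquad F_j=W(\sigma\rho)\sum_kg_{jk}|v_k|^2v_j.\tag{5}$$

For a $\tau$-interval $I$ we write

$$[v]_\rho^2=\int_I\!\int|v(\rho,z,\tau)|^2\,dz\,d\tau,\qquad\ell(\rho)=1+\max\{0,\ln(1/\rho)\}.$$

We use the elementary radial Sobolev inequality

$$\int|v(\rho,z)|^2dz\le C\ell(\rho)\|v\|_{H^1}^2,\tag{6}$$

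and the following linear estimate, proved in the appendix. Its homogeneous part is a simple relative of the radial endpoint Strichartz estimate [15].

**Lemma 1.** *Let $(iD-h)v=F^{(1)}+F^{(2)}$ on an interval $I$ of length at most one. Let $v_{\rm lin}$ solve the homogeneous equation with the same initial value $v_0$, and put $B=\int_I\|F^{(2)}\|d\tau$. Then*

$$\sup_I\|v-v_{\rm lin}\|\le C\int[F^{(1)}]_{\rho'}\,d^2r'+B,\tag{7}$$

$$[v]_\rho\le C\|v_0\|+C\int\ell(\max\{\rho,\rho'\})\,[F^{(1)}]_{\rho'}\,d^2r'+CB.\tag{8}$$

## 3. Stationary configurations

A *nodeless state* is a finite-energy solution of $(H_0+U_j)u_j=\mu_ju_j$ with $u_j>0$ and $\|u_j\|^2=p_j$. The ground state is nodeless, and so are the symbiotic and segregated states of [7]. Such states are smooth and decay rapidly. We put $\delta_j=\mu_j-E_0$ and $\delta=\max_j\delta_j$, and let $Q(f)=\langle f,(H_0-E_0)f\rangle\ge0$. The stationary equations give

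$$Q(u_j)+\int U_ju_j^2=p_j\delta_j,\qquad\text{so that}\qquad Q(u)+\int WP(u)\le\delta.\tag{9}$$

### 3.1. Approach to the Gaussian state

**Theorem 1.** *For small $b$, every nodeless state satisfies*

$$c\eta\le\delta\le C\eta,\qquad\|u_j-\sqrt{p_j}\,\Phi\|_{H^1}\le C\eta^{1/2},\qquad\|u\|_\infty+\|h_zu\|\le C.$$

*Proof.* Since $u_j>0$, $\mu_j$ is the lowest eigenvalue of $H_0+U_j$. We use two trial functions.

The first is $\Phi$. With $J=\int W\Phi^4$, the Cauchy–Schwarz inequality and (9) give $\delta_j\le g\int W|u|^2\Phi^2\le g(J\delta/g_-)^{1/2}$. Hence, for every $b$,

$$\delta\le\frac{g^2}{g_-}J=\frac{g^2}{g_-}\sqrt{\frac{\lambda}{2\pi}}\;\frac{2b^2}{\pi(1+4b^2)}.\tag{10}$$

The second is $f\Phi$, where $f=\ln(\rho/R)/\ln(1/R)$ for $R\le\rho\le1$, $f=0$ for $\rho\le R$ and $f=1$ for $\rho\ge1$. We have

$$Q(f\Phi)=\tfrac12\int|\nabla f|^2\Phi^2\le\frac1{\ln(1/R)},\qquad\|f\Phi\|^2\ge e^{-1},$$

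and $\int U_jf^2\Phi^2\le Cb$ by (3). Thus $\delta\le C/L$, and together with (10) this gives $\delta\le C\eta$.

Write $u_j=\langle\Phi,u_j\rangle\Phi+u_j^\perp$. The gap and (9) give $\|u^\perp\|_{H^1}^2\le C\delta$, which proves the second claim.

Suppose now that $\delta L$ is below a sufficiently small constant. By (6), $u^\perp$ is then small in $L^2(dz)$ for $b/2\le\rho\le b$, so $\int_{|z|<1}|u|^2dz\ge c$ at these radii. Equation (9) yields $\delta\ge g_-\int W|u|^4\ge cgb^2$. In all cases, therefore, $\delta\ge c\eta$.

Finally, $(H_0-\mu_j)u_j\le0$ and positivity of the heat kernel give $u_j\le e^{\mu_j}e^{-H_0}u_j\le C$. Pair the stationary equations with $h_zu_j$ and sum over $j$. The term $\langle h_zu,hu\rangle$ is non-negative. So is the interaction term, after one integration by parts in $z$, because $U_ju_j=\frac14W\partial_jP$ and $P$ is convex. Hence $\|h_zu\|\le\max_j\mu_j$. ∎

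### 3.2. Disappearance of the segregated state

Uniqueness of positive states is known for miscible couplings [16], and uniqueness of minimisers for small attractive couplings [17]. The next statement allows immiscible couplings of large size.

**Theorem 2.** *There is exactly one nodeless state, and it is even in $z$, if the right-hand side of (10) is less than $\lambda/2$. The same holds for all small $b$, uniformly in $g$.*

*Proof.* An energy minimiser provides one nodeless state. Under either hypothesis every nodeless state has $\delta<\lambda/2$. Suppose that $u\ne u'$ are two of them, and let $\delta$ denote the largest of their four shifts.

Put $d_j=u_j-u_j'$ and $s_j=u_j+u_j'$, so that $\langle d_j,s_j\rangle=0$. Subtracting the equations and pairing with $d$ gives

$$\sum_j\Big(Q(d_j)-\tfrac12(\delta_j+\delta_j')\|d_j\|^2\Big)=-\tfrac14\int W\,d\cdot\big(\nabla P(u)-\nabla P(u')\big)\le0.$$

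Hence, for some $j$, $d_j\neq0$ and $q_d:=Q(d_j)/\|d_j\|^2\le\delta$.

Put $q_s=Q(s_j)/\|s_j\|^2$. Orthogonality and the min–max principle give $q_d+q_s\ge\lambda$, so $q_s>q_d$. Positivity gives $\|s_j\|^2\ge2p_j$, while $\|d_j\|^2+\|s_j\|^2=4p_j$. The parallelogram law and (9) then yield

$$4p_j\delta\ge Q(d_j)+Q(s_j)\ge2p_j(q_d+q_s)\ge2p_j\lambda,$$

which is a contradiction. Evenness follows because $z\to-z$ maps nodeless states to nodeless states. ∎

The segregated state is not even in $z$. It therefore ceases to exist at a nonzero width, although the bulk criterion $g_{12}^2>g_{11}g_{22}$ for immiscibility does not depend on $b$.

## 4. Dynamical results

### 4.1. Arbitrary coupling and arbitrary drive

Our main result requires neither a stationary initial state nor a non-resonance condition.

**Theorem 3.** *There are $c_*,C>0$, depending only on the trap and the drive, such that for small $b$ every solution with $\mathcal E(0)\le b^{-c_*}$ satisfies*

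$$\|u(t)-S(t)u(0)\|\le\frac{C(1+t)}{\ln(1/b)}\qquad\text{for all }t\ge0.\tag{11}$$

By Theorem 1, the energy condition holds for all nodeless states.

*Proof. Step 1: scales.* Let $\alpha\in(0,1/8]$ be a number to be fixed in step 4. Until then, constants do not depend on $\alpha$. Put $c_*=\alpha/4$, $r_0=b^{2\alpha}$ and $r_1=b^\alpha$. Take $b$ so small that $\alpha L\ge1$ and $\ln(r_0/R)\ge L/5$.

By (4), $\mathcal E(t)\le b^{-\alpha/2}$ for $t\le c\alpha L$. Consider a time interval in this range that starts at $t_0$ and has length at most $1/16$. On it, $\frac12\le\sigma\le2$ and $|\dot\sigma|\le1$. The corresponding $\tau$-interval $I$ has length less than one, and

$$\|v\|_{H^1}+\|\rho v\|\le Cb^{-\alpha/4}.\tag{12}$$

Define

$$X=\int_{\rho<r_0}[\partial_\rho v]_\rho^2\,d^2r,\qquad Y=\sup_{\rho\ge r_0}[v]_\rho.$$

Both are finite, by (6) and (12).

*Step 2: a virial inequality.* We use a Morawetz identity [18] with a multiplier that varies slowly in $s=\ln\rho$. Choose a smooth $\beta(s)\in[0,1]$ with $\beta=1$ for $\rho\le r_0$, $\beta=0$ for $\rho\ge r_1$ and $\int|\beta_{ss}|ds\le C/(\alpha L)$. Define the radial function $a$ by $a''(\rho)=\beta$ and $a'(0)=0$. Then $0\le a'\le r_1$, and

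$$\theta:=\frac{a'}\rho=\int_0^\infty e^{-s'}\beta(s-s')\,ds',\qquad\Delta a=\beta+\theta\ge0,\qquad\Delta^2a=\frac{\beta_{ss}+\theta_{ss}}{\rho^2}.$$

It follows that $\Delta^2a=0$ for $\rho<r_0$ and that $\int|\Delta^2a|\,d^2r\le C/(\alpha L)$.

Let $M=\sum_j\int a'\,\mathrm{Im}(\bar v_j\partial_\rho v_j)$ and $W_\sigma(\rho)=W(\sigma\rho)$. Equation (5) gives

$$\frac{dM}{d\tau}=\int\Big(\beta|\partial_\rho v|^2-\tfrac14(\Delta^2a)|v|^2-a'\rho|v|^2+\tfrac12\big(W_\sigma\Delta a-a'\partial_\rho W_\sigma\big)P(v)\Big).$$

The operator $h_z$ does not contribute, since $a$ is independent of $z$. The last term is non-negative because $W$ decreases radially. Discarding it removes $g$ from the estimate.

By (12), both $|M|$ and $\int a'\rho|v|^2$ are at most $Cb^{3\alpha/4}$. Integration over $I$ gives

$$X\le\frac{CY^2}{\alpha L}+Cb^{\alpha/2}.\tag{13}$$

*Step 3: removal of the core.* Choose a smooth $f(\rho)\in[0,1]$ with $f=0$ for $\rho\le R$, $f=1$ for $\rho\ge r_0$, $|f_s|\le C/L$ and $|f_{ss}|\le C/L^2$. Then

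$$\int\big(|\nabla f|^2+|\Delta f|\big)d^2r\le C/L.$$

The function $fv$ satisfies the equation of Lemma 1 with

$$F^{(1)}=\nabla f\cdot\nabla v+\tfrac12(\Delta f)v,\qquad F^{(2)}=fF.$$

By (3), (12) and Sobolev's inequality, $\|fF\|\le Cb\|v\|_{L^6}^3\le Cb^{\alpha/2}$.

For $R\le\rho\le r_0$, integrating $\partial_\rho v$ from $\rho$ to $r_0$ gives $[v]_\rho\le Y+C(LX)^{1/2}$. Therefore

$$q:=\int[F^{(1)}]_\rho\,d^2r\le C\Big(\frac XL\Big)^{1/2}+\frac{CY}L.\tag{14}$$

For $\rho\ge r_0$ we have $fv=v$ and $\ell(\rho)\le3\alpha L$, so (8) gives

$$Y\le C+C\alpha Lq.\tag{15}$$

*Step 4: closing the estimates.* Combining (13)–(15), we find

$$q\le\frac{CY}{\sqrt\alpha\,L}+Cb^{\alpha/4},\qquad Y\le C+C\sqrt\alpha\,Y+CLb^{\alpha/4}.$$

Fix $\alpha$ so that $C\sqrt\alpha\le\frac12$. For small $b$ we obtain $Y\le C$ and $q\le C/L$.

Hölder's and Sobolev's inequalities in the transverse plane give $\|(1-f)v\|\le Cr_0^{1/2}\|v\|_{H^1}\le Cb^{\alpha/2}$. Applying (7) to $fv$, we conclude that $\|v-v_{\rm lin}\|\le C/L$ on $I$.

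The linear evolution is unitary, so these errors add over consecutive intervals. This proves (11) for $t\le c\alpha L$. At later times it holds after enlarging $C$, since its left-hand side never exceeds 2. ∎

In particular, the true delta-function limit $gb^2=\mathrm{const}$ is linear. The proof uses only that the couplings are repulsive, radially non-increasing and obey (3). For a smooth profile of this kind supported in $\rho\le b$, no restriction on $g$ is needed. Deleting the variable $z$ gives the same theorem for a nonlinearity shrinking to a point in the plane.

### 4.2. Off-resonant drives

Call the drive *off-resonant* if $\epsilon=0$ or if no integer multiple of $\omega/2$ lies in $[1-\epsilon,1+\epsilon]$. The Faraday drive of [7], with $\omega=25/16$ and $\epsilon=0.1$, is off-resonant.

By Zhukovskii's criterion [19], all solutions of $\ddot\xi+\Omega^2\xi=0$ are then bounded, together with their derivatives. With $t_0=0$ we have $\sigma=|\xi|$, where $\xi(0)=1$ and $\dot\xi(0)=i$. Since $\mathrm{Im}(\bar\xi\dot\xi)=1$, the functions $\sigma$, $1/\sigma$ and $\dot\sigma$ are bounded, and $\tau$ is comparable to $t$.

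**Theorem 4.** *Let the drive be off-resonant, let $u(0)$ be a nodeless state, and let $b$ be small. Then*

$$\|u(t)-S(t)u(0)\|\le C\eta(1+t)\qquad\text{for all }t\ge0.\tag{16}$$

*The rate is sharp for every $g$: when $\epsilon=0$, the left-hand side is at least $c\eta t$ for $t\le c/\eta$.*

*Proof.* The lower bound follows by projecting on $\Phi$. The left-hand side is at least $\langle\Phi,u_j(0)\rangle|e^{-i\delta_jt}-1|$, and Theorem 1 applies.

For the upper bound, Theorem 3 covers the range $wL\ge c_0$ for any fixed $c_0>0$. We may thus assume $wL\le c_0$, with $c_0$ to be chosen.

Extend the solution to $-1\le\tau\le0$ as the undriven stationary solution, with $\sigma=1$. The operators $A\in\{1,D,h_z\}$ commute with $iD-h$. Put

$$\mathcal N(\tau)=\sum_A\|Av(\tau)\|,\qquad Z(I)=\sup_\rho\sum_A[Av]_\rho.$$

For $\tau\le0$ we have $Dv_j=i(h_z-\mu_j)v_j$. Theorem 1 therefore gives $\mathcal N\le C_0$ and $\|v\|_\infty\le C_0$ there, for some constant $C_0$.

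At fixed $\rho$ and $\tau$, with norms taken in $z$, we have

$$\|v_z\|_4^2\le C\|v\|_\infty\|v_{zz}\|_2,\qquad\|v_{zz}\|_2+\|z^2v\|_2\le C\|h_zv\|_2.$$

The product rule and $\partial_\tau v=Dv-i\sigma^2h_zv$ then give

$$\sum_A\|AF\|_{L^2(dz)}\le Cg\,e^{-c\rho^2/b^2}\|v\|_\infty^2\sum_A\|Av\|_{L^2(dz)}.\tag{17}$$

Let $K>C_0$, and let $\tau_*$ be the first time at which $\|v\|_\infty=K$ or $\mathcal N=2C_0$. Note that $\int\ell(\rho)e^{-c\rho^2/b^2}d^2r\le Cb^2L$. On any $I\subset[-1,\tau_*]$ of length at most one, (8) and (17) give

$$Z(I)\le CC_0+CwLK^2Z(I).$$

If $Cc_0K^2\le\frac12$, this implies $Z(I)\le C_1$, with $C_1$ independent of $K$.

At fixed $\rho$, the function $y(\tau)=\langle v,h_zv\rangle_{L^2(dz)}$ has derivative $2\,\mathrm{Re}\langle Dv,h_zv\rangle_{L^2(dz)}$. On $I=[\tau_*-1,\tau_*]$ we thus have $y\le\int_I(y+|y'|)\le3C_1^2$. The one-dimensional Sobolev inequality gives $\|v(\tau_*)\|_\infty\le CC_1$.

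Choose $K>CC_1$, and then $c_0$. With this choice, it must be $\mathcal N$ that reaches its threshold at $\tau_*$. But (7), (17) and unitarity give

$$\mathcal N(\tau)\le C_0+Cw(1+\tau),$$

so $\tau_*\ge c/w$. Up to this time, (7) and (17) also bound the deviation from linear evolution by $Cw$ per unit interval. This proves (16) for $t\le c/w$, and at later times (16) is trivial. ∎

### 4.3. Onset times

Let $n_j(z,t)=\int|u_j|^2d^2r$. We measure the pattern by the $L^1$ analogue of the visibility used in [3, 7], and define the onset time at level $\nu>0$:

$$V(t)=\sum_j\int|n_j(z,t)-n_j(z,0)|\,dz,\qquad T_\nu=\inf\{t\ge0:V(t)\ge\nu\}.$$

**Theorem 5.** *Let $u(0)$ be a nodeless state.*

*(a) For each $\nu>0$ and all sufficiently small $b$, we have $T_\nu\ge c\nu L$ for every drive. For off-resonant drives, $T_\nu\ge c\nu/\eta$.*

*(b) Let $\omega=2n\lambda$ for an integer $n\ge1$, let $2/\omega$ not be an integer, and fix a sufficiently small $\epsilon>0$. There are $\nu,c_1>0$ such that, for small $b$ and $gb^2L\le c_1$,*

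$$\frac c{gb^2}\le T_\nu\le\frac C{gb^2}.$$

*For these drives, at fixed ratios of the $g_{jk}$, it follows that*

$$c\ln(1/b)\le\inf_{g\le e^{1/b}}T_\nu\le C\ln(1/b).$$

*Proof of (a).* The linear evolution separates the variables, so $S(t)\Phi$ has axial density $\chi_0^2$ at all times. Theorem 1 gives

$$V(t)\le C\eta^{1/2}+C\|u(t)-S(t)u(0)\|.$$

Now use (11) or (16), together with $\eta\le1/L\to0$. ∎

The upper bound in (b) is proved in the appendix. It is attained by a density wave oscillating at the driving frequency. The last statement follows from (a) and the choice $g=c_1/(b^2L)$.

### 4.4. Spatial periods

To define a wave number we follow [6] and consider an axially uniform condensate, $\lambda=0$, with its line density absorbed into $g$. Let $u_j(\rho)>0$ be a stationary profile, and put $\delta=\max_j\mu_j-1$. The two trial functions of section 3.1, without the factor $\chi_0$, again give $\delta\le C\eta$.

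The standard weak-drive selection rule [4] equates a Bogoliubov frequency with $\omega_*=\omega/2$ for Faraday waves and with $\omega_*=\omega$ for resonant waves.

**Proposition 6.** *If either of the two lowest Bogoliubov branches has frequency $\omega_*>2\delta$ at wave number $k$, then $|k^2/2-\omega_*|\le\delta$. The selected period is therefore*

$$\frac{2\pi}k=\frac{2\pi}{\sqrt{2\omega_*}}\,\big(1+O(\eta)\big).$$

*Proof.* Put $\kappa=k^2/2$, $\mathcal L_-=\mathrm{diag}(h+U_j-\mu_j)$ and $\mathcal M_{jl}=g_{jl}Wu_ju_l$. The squared Bogoliubov frequencies are the min–max values of

$$\frac{\langle f,(\mathcal L_-+2\mathcal M+\kappa)f\rangle}{\langle f,(\mathcal L_-+\kappa)^{-1}f\rangle}.$$

On the two-dimensional space where each $f_j$ is a multiple of $u_j$, we have $\mathcal L_-f=0$. By (9), also $\langle f,\mathcal Mf\rangle\le\sum_j\int U_jf_j^2\le\delta\|f\|^2$ on this space. Hence $\omega_*^2\le\kappa(\kappa+2\delta)\le(\kappa+\delta)^2$, and so $\kappa\ge\omega_*-\delta>\delta$.

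In the other direction, $\mathrm{diag}(U_j)+2\mathcal M=\frac14W\,\mathrm{Hess}\,P\ge0$ implies $\mathcal L_-+2\mathcal M\ge-\delta$. Since $\mathcal L_-\ge0$, we obtain $\omega_*^2\ge\kappa(\kappa-\delta)\ge(\kappa-\delta)^2$. ∎

The variational dispersion relations of [6] have the same limit at vanishing nonlinearity. Proposition 6 needs no ansatz and holds uniformly in $g$. For $^{87}$Rb driven at 250 Hz, the limiting Faraday period is $2\pi\sqrt{\hbar/m\omega}\approx4.3\ \mu$m.

## 5. Conclusions

We have proved that a driven binary condensate becomes linear when its collisions are localised on the trap axis, and that the sharp measure of the remaining nonlinearity is $\eta=\min\{gb^2,1/\ln(1/b)\}$. The integrated coupling used in [6, 7] is the correct parameter only while $gb^2\ln(1/b)\lesssim1$. Beyond that point the effect of the interactions saturates. No admissible increase of the atom number or scattering length can then preserve the segregated state, or produce a visible pattern in less than a time of order $\ln(1/b)$.

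These results concern cylindrically symmetric solutions of the GPE at small $b$, and the constants are not optimised. For the trap and scattering lengths of [7], the explicit condition in Theorem 2 reads $Nb^2\lesssim4\ \mu\mathrm m^2$. The simulations of [7] lie far outside this range, so we establish the limit inferred from them and make no quantitative prediction at their widths. For resonant drives we have proved only the logarithmic bound on the onset time. The matching upper bound is proved only for the drives in Theorem 5(b).

## Appendix

### Proof of Lemma 1

Conjugation by $e^{ith_z}$ turns $D$ into $\partial_\tau$ and preserves all the norms involved. We may therefore consider the radial oscillator $h$ acting on Hilbert-space-valued functions, with $I\subset[0,1]$ starting at $0$.

Its eigenvalues are $2m+1$, and $\phi_m=\pi^{-1/2}L_m(\rho^2)e^{-\rho^2/2}$, where $L_m$ is the Laguerre polynomial. The classical Laguerre estimates [20, Lemma 1.5.3] imply

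$$|\phi_m(\rho)|\le C\big(1+(m+1)\rho^2\big)^{-1/6}\qquad(m\ge0,\ \rho\ge0).\tag{A.1}$$

The functions $e^{-i(2m+1)\tau}$ are orthogonal on $[0,\pi]$, so (A.1) gives $[v_{\rm lin}]_\rho\le C\|v_0\|$ for every $\rho$. Duality gives the $F^{(1)}$ term in (7). Minkowski's inequality gives the $F^{(2)}$ terms in (7) and (8).

For the $F^{(1)}$ term in (8), extend $F^{(1)}$ by zero outside $I$. Multiply its Duhamel integral by $e^{-\tau}$ and take the Fourier transform in $\tau$. The result is the transform of $e^{-\tau}F^{(1)}$ integrated against the kernel

$$\mathcal G(E;\rho,\rho')=\sum_m\frac{\phi_m(\rho)\phi_m(\rho')}{E+i-2m-1}.$$

For every real $E$, the decreasing rearrangement of the sequence $|E+i-2m-1|^{-1}$ is bounded by $C/(m+1)$. With $r=\max\{\rho,\rho'\}$, the rearrangement inequality and (A.1) give

$$|\mathcal G|\le C\sum_m\frac{(1+(m+1)r^2)^{-1/6}}{m+1}\le C\ell(r).$$

Plancherel's theorem and Minkowski's inequality complete the proof. ∎

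### Proof of the upper bound in Theorem 5(b)

For small $\epsilon$ the drive is off-resonant. The Floquet solutions of $\ddot\xi+\Omega^2\xi=0$ depend analytically on $\epsilon$ and have frequency $\pm\Omega_F$, with $\Omega_F=1+O(\epsilon^2)$. Expanding them to first order gives, uniformly in $t$,

$$\sigma^{-4}=\mathrm{const}+\frac{8\epsilon\sin\omega t}{4-\omega^2}+\mathrm{Re}\big(\zeta e^{2i\Omega_Ft}\big)+O(\epsilon^2),$$

with a constant $\zeta=O(\epsilon)$. The function $\sigma$ is quasi-periodic and $2\Omega_F\ne\omega$. Hence

$$m_*:=\lim_{t\to\infty}\frac1t\int_0^te^{i\omega t'}\sigma^{-4}dt'=\frac{4i\epsilon}{4-\omega^2}+O(\epsilon^2)\ne0.$$

Fix such an $\epsilon$. Let $c_1\le c_0$, let $s>0$ be small, and consider $t\le s/w+2\pi/\omega$. Below, $o(1)$ denotes terms that vanish as $b\to0$, uniformly for $wL\le c_1$. In particular $w=o(1)$.

Let $v^0$ be the scaled form of $(\sqrt{p_j}\,S(t)\Phi)_{j=1,2}$. Theorems 1 and 4 give $\|v-v^0\|\le Cs+o(1)$. On each unit interval, (8) and (17) then give

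$$\sup_\rho[v-v^0]_\rho\le C(s+c_1)+o(1).$$

Both $v$ and $v^0$ are bounded. By (7), replacing $v$ by $v^0$ in $F$ changes the Duhamel integral by at most $Cs(s+c_1)+o(1)$.

Consider the amplitude $\mathcal A(t)=\langle S(t)(\phi_0\chi_{2n}),u_1(t)\rangle$, for which $\mathcal A(0)=o(1)$. After this replacement the transverse integral is Gaussian, and

$$\mathcal A(t)=-i\Gamma\int_0^t\frac{2b^2e^{i\omega t'}\,dt'}{\pi\sigma^2(\sigma^2+4b^2)}+O(s^2+sc_1)+o(1),$$

$$\Gamma=\sqrt{p_1}\,(g_{11}p_1+g_{12}p_2)\int\chi_{2n}\chi_0^3\,dz.$$

For the Hermite polynomials, $\int H_{2n}(x)e^{-2x^2}dx=\sqrt{\pi/2}\,(-\frac12)^n(2n)!/n!\ne0$. Thus $|\Gamma|\ge cg$. Throughout the period $s/w\le t\le s/w+2\pi/\omega$ we obtain

$$\mathcal A(t)=s\mathcal A_*+O(s^2+sc_1)+o(1),\qquad\mathcal A_*=-\frac{2i\Gamma m_*}{\pi g},\qquad|\mathcal A_*|\ge c.$$

Choose $t$ in this period so that $e^{-i\omega t}\mathcal A_*=|\mathcal A_*|$. Choose also a bounded real $f(z)$ for which $d=\|f\chi_0-\chi_{2n}\|_{L^2(dz)}$ is small. Expanding $|u_1|^2$ about $\sqrt{p_1}S(t)\Phi$ gives

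$$\int f\,[n_1(z,t)-n_1(z,0)]\,dz=2\sqrt{p_1}\,\mathrm{Re}\big(e^{-i\omega t}\mathcal A(t)\big)+O\big(sd+s^2\|f\|_\infty\big)+o(1).$$

Fix first $f$, then $s$ and $c_1$, and finally take $b$ small, so that the right-hand side is at least $\sqrt{p_1}\,s|\mathcal A_*|$. Then $V(t)\ge cs/\|f\|_\infty=:\nu$ at a time $t\le C/w$. ∎

## References

[1] Cross M C and Hohenberg P C 1993 *Rev. Mod. Phys.* **65** 851

[2] Staliunas K, Longhi S and de Valcárcel G J 2002 *Phys. Rev. Lett.* **89** 210406

[3] Engels P, Atherton C and Hoefer M A 2007 *Phys. Rev. Lett.* **98** 095301

[4] Vasić I, Vudragović D, Raportaru M C and Nicolin-Żaczek A 2026 arXiv:2603.11870

[5] Theocharis G, Schmelcher P, Kevrekidis P G and Frantzeskakis D J 2005 *Phys. Rev. A* **72** 033614

[6] Balaž A, Paun R, Nicolin A I, Balasubramanian S and Ramaswamy R 2014 *Phys. Rev. A* **89** 023609

[7] Sudharsan J B, Radha R, Raportaru M C, Nicolin A I and Balaž A 2016 arXiv:1608.01580

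[8] Cacciapuoti C, Finco D, Noja D and Teta A 2014 arXiv:1403.1401; 2015 arXiv:1511.06731

[9] Harrop-Griffiths B, Killip R and Vişan M 2025 arXiv:2507.14571

[10] Chen X and Huang J 2026 arXiv:2610.32180

[11] Tentarelli L 2023 *Commun. Appl. Ind. Math.* **14** 62

[12] Rauch J and Taylor M 1975 *J. Funct. Anal.* **18** 27

[13] Carles R 2011 *Commun. Math. Sci.* **9** 937

[14] Castin Y and Dum R 1996 *Phys. Rev. Lett.* **77** 5315; Kagan Yu, Surkov E L and Shlyapnikov G V 1996 *Phys. Rev. A* **54** R1753

[15] Tao T 2000 *Commun. Partial Differ. Equ.* **25** 1471; Stefanov A 2001 *Proc. Am. Math. Soc.* **129** 1395

[16] Aftalion A, Noris B and Sourdis C 2014 arXiv:1403.4695

[17] Guo Y, Zeng X and Zhou H-S 2015 arXiv:1508.03718

[18] Lin J-E and Strauss W A 1978 *J. Funct. Anal.* **30** 245

[19] Yakubovich V A and Starzhinskii V M 1975 *Linear Differential Equations with Periodic Coefficients* (New York: Wiley)

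[20] Thangavelu S 1993 *Lectures on Hermite and Laguerre Expansions* (Princeton: Princeton University Press)
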